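\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem*{theorem}{Theorem}
\newtheorem{property}{Property}

\title{Nested collapse of two-dimensional Brownian vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean field kinetic equations of Brownian vortices with circulations $\pm\gamma$, for axisymmetric flows in a disc, at an arbitrary negative inverse temperature $\beta$. We determine all the Dirac peaks that can form in finite time. A peak contains exactly $\frac12\ell(\ell+1)N_c$ positive and $\frac12\ell(\ell-1)N_c$ negative vortices, where $N_c=8\pi/(|\beta|\gamma^2)$ and $\ell$ is a nonzero integer. Along a sequence of times, it is made of a core and of $|\ell|-1$ concentric rings of alternating signs. Conversely, the value $\ell$ is reached from a smooth initial condition if and only if the system contains more than these numbers of vortices. The two species can therefore collapse at the same point, although they repel each other. A neutral gas has an infinite sequence of critical temperatures $\beta_k=\frac12k(k+1)\beta_c^-$, of which the known value $\beta_c^-$ is the first. Away from these values, a solution that does not collapse in finite time approaches the Boltzmann states, even when the free energy is unbounded. All these results are proved rigorously.
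\end{abstract}

\section{Introduction}

Particles coupled by a logarithmic attraction condense when the temperature crosses a critical value. Point vortices are a classical example. Onsager \cite{onsager} observed that they admit negative temperatures, at which vortices of the same sign gather in clusters. The corresponding mean field theory was formulated by Joyce \& Montgomery \cite{jm}. For a single species it was made rigorous in \cite{clmp,kiessling}, down to the critical temperature at which the canonical equilibrium disappears. What happens beyond this temperature is a dynamical question.

Chavanis \cite{chavanis} developed a dynamics adapted to the canonical ensemble, the gas of Brownian vortices. By closing its BBGKY-like hierarchy for $N\to+\infty$, he obtained mean field Fokker-Planck equations and an $H$-theorem. He concluded that the gas relaxes to a Boltzmann distribution whenever its free energy is bounded. For a neutral gas of $N$ vortices with circulations $\pm\gamma$, the free energy is unbounded when $\beta<\beta_c^-=-16\pi/(N\gamma^2)$. In that regime he anticipated singularities, typically a dipole of two Dirac peaks with one species in each, and he left the analysis of the two-species equations as an open problem.

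For a single species, the axisymmetric problem is the Smoluchowski-Poisson, or Keller-Segel, system. It is well understood: the peak formed at the collapse time contains $N_c=8\pi/(|\beta|\gamma^2)$ particles, and its profile and rate of contraction are known \cite{hv,rs,cgmn,mizoguchi}. For two species, the equations without advection have been studied as a drift-diffusion model. Kurokiba \& Ogawa \cite{ko} obtained a virial criterion of blow-up. Kurokiba, Nagai \& Ogawa \cite{kno} proved global existence of radial solutions below a mass threshold, and Conca \& Espejo \cite{ce} showed that this threshold is sharp. The work closest to ours is that of Espejo, Kurokiba \& Suzuki \cite{eks}, who studied the formation of Dirac peaks in a bounded domain and the separation of the species in a peak. Suzuki \cite{suzukirims} related this model to Brownian vortices. The virial method restricts the two masses of a peak to a parabola. To our knowledge, it was not known which points of the parabola are attained, nor whether a peak containing both species can form at all.

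More is known about sequences of {\it steady} states, which solve the sinh-Poisson equation. Ohtsuka \& Suzuki \cite{os} found the parabola in that setting. Jost, Wang, Ye \& Zhou \cite{jwyz} proved that only pairs of consecutive triangular numbers occur (see also \cite{jwy}), and Grossi \& Pistoia \cite{gp} realized these pairs by towers of nested profiles. In an evolution problem, the formation of such a tower in finite time is a separate matter. It is impossible for the corotational harmonic map flow \cite{hout,kim}, while it has recently been established for wave maps \cite{jk,kp}.

Here we solve the axisymmetric problem. We show that the dynamics selects the same triangular numbers, that every pair is produced in finite time, and that it is produced exactly when enough vortices are available. We also prove relaxation without assuming a bounded free energy. We borrow three general ideas: scaling limits combined with the virial identity \cite{suzukibook}, the link between the continuity of a blow-up time and the impossibility of continuing the solution \cite{bc}, and the use of the exchange symmetry of a parabolic system in a topological argument \cite{ww}.

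Section \ref{sec_two} presents the equations and states the results. In Sec. \ref{sec_peak}, we determine the content and the structure of a peak. In Sec. \ref{sec_dyn}, we treat the relaxation, and the dependence of the collapse on the initial condition. In Sec. \ref{sec_crit}, we construct all the types of collapse. Two comparison estimates are given in the Appendices.

\section{The two-species system}
\label{sec_two}

\subsection{The kinetic equations}

We consider $N_+$ vortices of circulation $\gamma>0$ and $N_-$ vortices of circulation $-\gamma$ in a disc of radius $R$. The mean field equations of Ref. \cite{chavanis} are
\begin{equation}
\label{kin}
\frac{\partial\omega_\pm}{\partial t}+{\bf u}\cdot\nabla\omega_\pm
=\nu\nabla\cdot(\nabla\omega_\pm\pm\beta\gamma\omega_\pm\nabla\psi),
\qquad -\Delta\psi=\omega_++\omega_-,
\end{equation}
where ${\bf u}=-{\bf z}\times\nabla\psi$, $\pm\omega_\pm\ge0$ and $\int\omega_\pm d{\bf r}=\pm N_\pm\gamma$. The stream function and the normal currents vanish on the wall. Throughout the paper $\nu>0$ and $\beta<0$, and we set
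\begin{equation}
N_c=\frac{8\pi}{|\beta|\gamma^2}.
\end{equation}

\subsection{The axisymmetric evolution}

For an axisymmetric flow the advective term is zero. We measure lengths in units of $R$ and times in units of $R^2/\nu$. We define the densities $\rho_\pm=|\beta|\gamma R^2|\omega_\pm|$ and the integrated quantities
\begin{equation}
a=\int_0^r\rho_+r'dr',\qquad b=\int_0^r\rho_-r'dr',\qquad n=a+b,\qquad w=a-b,
\end{equation}
and we write $U=(a,b)$. With subscripts denoting derivatives, Eq. (\ref{kin}) becomes
\begin{equation}
\label{ab}
a_t=a_{rr}+\frac{w-1}{r}\,a_r,\qquad b_t=b_{rr}-\frac{w+1}{r}\,b_r,
\end{equation}
with $U(0,t)=0$ and $U(1,t)=(M_+,M_-)$, where $M_\pm=4N_\pm/N_c$. Adding the two equations gives
\begin{equation}
\label{Pi}
rn_t=\Pi_r,\qquad \Pi\equiv rn_r-2n+\tfrac12w^2 .
\end{equation}
Up to an additive constant, the Massieu function $J=S-\beta E$ equals $-N_cF/4$, where
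\begin{equation}
F=\int_0^1(\rho_+\ln\rho_++\rho_-\ln\rho_-)\,r\,dr-\frac12\int_0^1w^2\,\frac{dr}{r}.
\end{equation}
We write $da=a_rdr$, $db=b_rdr$, and introduce the radial velocities $V_+=-a_t/a_r$ and $V_-=-b_t/b_r$. The $H$-theorem reads
\begin{equation}
\label{H}
\dot F=-D,\qquad D=\int V_+^2\,da+\int V_-^2\,db .
\end{equation}

The initial densities are smooth, axisymmetric and nonnegative. Convergence of initial conditions means convergence of the densities in $C^1$. The functions $a/r^2$ and $b/r^2$ solve a semilinear heat system in the unit ball of $\mathbb R^4$, with constant boundary values and source terms $\pm w\rho_\pm/r^2$. The usual local theory therefore applies. There is a unique solution on a maximal interval $[0,t_*)$, and it depends continuously on the initial condition on compact subintervals. If $t_*<\infty$, the densities are unbounded as $t\to t_*$, and we speak of a {\it collapse}. Each density is either identically zero or positive for $t>0$.

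\subsection{The different regimes}

For $k\ge0$ and $i\ge1$, let
\begin{equation}
m_k=2k(k+1),\qquad Q_i(r)=(8i-4)\,\frac{r^{4i-2}}{1+r^{4i-2}} .
\end{equation}
The density $Q_i'/r$ describes a core for $i=1$ and a ring for $i\ge2$. These are the profiles that appear in the steady towers of \cite{gp}.

\begin{theorem}
The axisymmetric solutions of Eq. (\ref{kin}) have the following properties at every $\beta<0$.

(i) If $t_*<\infty$, there is an integer $\ell\ne0$, the type of the collapse, such that the number densities converge weakly, as $t\to t_*$, to
\begin{equation}
\label{peak}
\frac{|\omega_\pm|}{\gamma}\rightharpoonup\frac{\ell(\ell\pm1)}{2}\,N_c\,\delta({\bf r})+\text{an integrable function}.
\end{equation}
With $k=|\ell|$, there are times $t_j\to t_*$ and radii $\lambda_{1,j}\ll\dots\ll\lambda_{k,j}\ll\sqrt{t_*-t_j}$ such that, uniformly in $0<r\le1$,
\begin{equation}
\label{tower}
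U(r,t_j)=\sum_{i=1}^kQ_i(r/\lambda_{i,j})\,e_i+U(r,t_*)-U(0^+,t_*)+o(1).
\end{equation}
The vectors $e_i$ are alternately $(1,0)$ and $(0,1)$, and $e_k=(1,0)$ if and only if $\ell>0$.

(ii) If $t_*=\infty$ and neither $N_+/N_c$ nor $N_-/N_c$ is a triangular number $1,3,6,\dots$, the densities stay bounded. As $t\to\infty$, their uniform distance to the set of Boltzmann states $\omega_\pm=c_\pm e^{\mp\beta\gamma\psi}$ tends to zero.

(iii) The initial conditions that collapse form an open set, on which $t_*$ is continuous. Near an initial condition of type $\ell$, every type $\ell'$ satisfies $\ell'=\ell$ or $|\ell'|<|\ell|$. If $|\ell|\ge2$, then $J\to+\infty$ as $t\to t_*$.

(iv) Given $N_\pm>0$ and $\ell\neq0$, a collapse of type $\ell$ occurs for some initial condition if and only if
\begin{equation}
\label{iff}
N_+>\frac{\ell(\ell+1)}2N_c\qquad\text{and}\qquad N_->\frac{\ell(\ell-1)}2N_c .
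\end{equation}
\end{theorem}

\section{The structure of the Dirac peak}
\label{sec_peak}

\subsection{The limit solutions}

Fix a bound $M$. A {\it regular solution} is a solution of Eq. (\ref{ab}) on a rectangle $[0,L]\times I$ that comes from smooth nonnegative densities and satisfies $n\le M$. No condition is imposed at $r=L$. This class is invariant under the exchange $a\leftrightarrow b$ and under the rescalings $U(\lambda r,t_0+\lambda^2t)$.

Since $|w|\le M$, the coefficients of Eq. (\ref{ab}) are bounded away from $r=0$. The interior $L^p$ and Schauder estimates \cite{lieberman} then bound all the derivatives there. In scaled form,
\begin{equation}
\label{est}
r^{i+2j}\,|\partial_r^i\partial_t^jU(r,t)|\le C_{ij}(M)
\end{equation}
whenever $[r/2,3r/2]\times[t-r^2,t]$ lies in the domain. For solutions in the disc, such bounds hold up to the wall. In particular, a collapsing solution extends smoothly to $(0,1]\times(0,t_*]$.

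A {\it limit solution} on $(0,L)\times I$, with $I$ an open interval, is a locally uniform limit of regular solutions. By Eq. (\ref{est}), the derivatives converge as well. It is {\it entire} if $L=\infty$ and $I=\mathbb R$. By a diagonal argument, limits of limit solutions are limit solutions, and the entire ones form a compact set. A limit solution is nondecreasing in $r$ and solves Eq. (\ref{ab}) for $r>0$, but it may carry a peak $U(0^+,t)\ne0$. We shall use three facts.

First, let $\chi(r)$ be smooth, equal to $1$ near $0$, and compactly supported in $[0,L)$. Equation (\ref{Pi}) gives the virial identity
\begin{equation}
\label{virial}
\frac{d}{dt}\int n\chi\,r\,dr=-\int\Pi\,\chi'\,dr
\end{equation}
for regular solutions. It passes to limit solutions by dominated convergence.

Second, $a_r\ge0$ solves a linear parabolic equation. By the strong maximum principle and Eq. (\ref{ab}),
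\begin{equation}
\label{smp}
a_r(r_0,t_0)=0\ \text{ for some }r_0\in(0,L)\quad\Longrightarrow\quad a\ \text{is constant for } t\le t_0 .
\end{equation}
The same holds for $b$, and one may take $t_0=t_*$.

Third, a small mass cannot concentrate. The following estimate is proved in Appendix \ref{app_small}.

\begin{property}
\label{small}
If a regular solution satisfies $a\le1$ on $[0,r_0]\times[t_1-r_0^2,t_1]$, then $a(r,t_1)\le2r^2/r_0^2$ for $r\le r_0$. The same holds for $b$. If $n\le1$ on $[0,r_0]\times[t_1-2r_0^2,t_1]$, then $\rho_\pm(r,t_1)\le C/r_0^2$ for $r\le r_0/2$.
\end{property}

Consequently, $U(0^+,t_*)\ne0$ for a collapse. Moreover, if solutions in the disc converge to a limit solution that has no peak at time $t_1$, their densities and their free energies at time $t_1$ are uniformly bounded.

\subsection{The plateaus}

A {\it plateau} is a constant limit solution $(A,B)$. By rescaling, its domain is irrelevant. We always write $W=A-B$. Equation (\ref{virial}) shows that a plateau lies on the parabola
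\begin{equation}
\label{parabola}
(A-B)^2=4(A+B).
\end{equation}
Since $A+B\ge|W|$, a nonzero plateau has $|W|\ge4$.

\begin{property}
\label{plateau}
(a) For a limit solution and $t_0\in I$, or for a collapsing solution and $t_0=t_*$, the value $U(0^+,t_0)$ is a plateau. As $\lambda\to0$, $U(\lambda r,t_0+\lambda^2t)$ converges to it with all derivatives, locally uniformly in $r>0$, $t\le0$.

(b) For an entire limit solution, $U(\infty,t)$ is a plateau independent of $t$. As $\lambda\to\infty$, $U(\lambda r,t_0+\lambda^2t)$ converges to it with all derivatives, locally uniformly in $r>0$, $t\in\mathbb R$.
\end{property}

In case (a), any subsequential limit of the rescalings equals $U(0^+,t_0)$ at $t=0$. By Eq. (\ref{smp}), it equals this constant for all $t\le0$, which proves the claim.

In case (b), the bound $|U_t|\le C/r^2$ shows that $U(\infty,t)=(A,B)$ is independent of $t$. As before, a subsequential limit $\tilde U$ equals $(A,B)$ for $t\le0$, so Eq. (\ref{parabola}) holds. For $t>0$ we have $0\le A-\tilde a\le Ct/r^2$ and $0\le B-\tilde b\le Ct/r^2$. Apply Eq. (\ref{virial}) to $\tilde U$ with a nonincreasing cutoff $\chi(r/L)$. By Eq. (\ref{parabola}) and these bounds, the right hand side tends to zero as $L\to\infty$, locally uniformly in $t$. Hence $\int_0^\infty(A+B-\tilde n)\,r\,dr=0$ at all times, and $\tilde U\equiv(A,B)$.

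\subsection{The outermost ring}

The parabola is a continuum. To reduce it to a discrete set, we shall peel a peak from the outside. The next property identifies the layer that is removed.

\begin{property}
\label{ring}
Let $U$ be an entire limit solution with $U(\infty,t)=(A,B)$, and suppose that $w\ge3$ for all $r\ge1$ and all $t$. Then $b\equiv B$, the function $a$ is independent of time, and
\begin{equation}
\label{logistic}
ra_r=\tfrac12(a-A')(A-a),\qquad A'=2B+4-A .
\end{equation}
\end{property}

We first show that the repelled species is absent from $r>0$. The reason is that it would otherwise escape diffusively, which Property \ref{plateau}(b) forbids. Fix $t_1\in\mathbb R$ and $\epsilon,L>0$. For $t_1\le t\le t_2=t_1+L^2$, let
\begin{equation}
\varphi=1-\frac1r-\frac{\epsilon L}{\sqrt{q}},\qquad q=r^2+\epsilon^2L^2+t_2-t .
\end{equation}
This function increases with $r$ and vanishes at a single radius $r_0(t)>1$. For $r\ge1$,
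\begin{equation}
{\cal L}\varphi\equiv\varphi_t+\varphi_{rr}+\frac{w+1}r\varphi_r\ge\frac{w-1}{r^3}+\Big(w-\frac32\Big)\frac{\epsilon L}{q^{3/2}}\ge0 .
\end{equation}
Integrating by parts in Eq. (\ref{ab}), we get
\begin{equation}
\frac d{dt}\int_{r_0}^\infty\varphi\,db=\int_{r_0}^\infty{\cal L}\varphi\,db+\varphi_rb_r\big|_{r_0}\ge0 .
\end{equation}
Comparing the times $t_1$ and $t_2$, and writing $(y)_+=\max(y,0)$, we find
\begin{equation}
\int\Big(1-\frac1r-\epsilon\Big)_+db(\cdot,t_1)\le\int\min\Big(1,\frac{r^2}{\epsilon^2L^2}\Big)\,db(\cdot,t_1+L^2).
\end{equation}
By Property \ref{plateau}(b), the right hand side tends to zero as $L\to\infty$. Since $\epsilon$ and $t_1$ are arbitrary, $b_r=0$ for $r>1$ at all times. Equation (\ref{smp}) gives $b\equiv B$.

Now let ${\cal K}$ be the set of all entire limit solutions with $b\equiv B$. For these solutions $ra_t=\Pi_r$, so that
\begin{equation}
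\Pi_t=ra_{tr}+(w-2)a_t=\Pi_{rr}+\frac{w-3}r\,\Pi_r .
\end{equation}
The set ${\cal K}$ is compact and invariant under the rescalings. The supremum of $\Pi$ over all its elements and all points is therefore attained, at $(r,t)=(1,0)$, by some element. By the strong maximum principle, $\Pi$ is constant for $t\le0$ for this element. The constant is zero, because $\Pi\to0$ as $r\to\infty$ by Property \ref{plateau}(b). The same argument applies to the infimum. Thus $\Pi\equiv0$ on ${\cal K}$. This gives $a_t=0$. It also gives Eq. (\ref{logistic}), since $A$ and $A'$ are the two roots of Eq. (\ref{parabola}) at fixed $B$.

\subsection{The triangular numbers}

\begin{property}
\label{quant}
Let regular solutions $U_j$ converge to a constant $(A,B)$, locally uniformly on $(0,1]\times[-2,2]$. Then, for some integer $\ell$,
\begin{equation}
\label{AB}
A=2\ell(\ell+1),\qquad B=2\ell(\ell-1).
\end{equation}
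Along a subsequence, there are times $|t_j|\le2$ and radii $\lambda_{1,j}\ll\dots\ll\lambda_{|\ell|,j}\ll1$ such that $U_j(r,t_j)-\sum_{i\le|\ell|}Q_i(r/\lambda_{i,j})e_i\to0$ uniformly on $[0,1]$.
\end{property}

We argue by induction on the integer part of $|W|/4$. If it is zero, then $A=B=0$ and the claim follows from monotonicity in $r$. Otherwise we may assume, by symmetry, that $W\ge4$.

We begin by choosing a time near which the peak does not change size too quickly. Take $\sigma_j\to0$, with $0<\sigma_j<1/4$, such that $|a_j-A|+|b_j-B|\le\sigma_j$ on $[\sigma_j,1]\times[-2,2]$. Let $R_j(t)$ be the largest $r\le1$ with $a_j(r,t)\le A-\frac12$. This function is upper semicontinuous, and $0<R_j<\sigma_j$. Let $t_j$ maximize $R_j(t)-\sigma_j|t|$ on $[-2,2]$, and put $\lambda_j=R_j(t_j)$. The maximum is positive, so $|t_j|<1$. Furthermore,
\begin{equation}
\label{cone}
R_j(t)\le\Lambda(t)\equiv\lambda_j+\sigma_j|t-t_j| .
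\end{equation}
For $\Lambda(t)\le r\le1$ we thus have $w_j\ge W-\frac12-\sigma_j\ge3$.

Next we check that no mass of the attracted species is spread between the radii $\lambda_j$ and $1$. In the region $t_j-1\le t\le t_j$, $\Lambda(t)\le r\le1$, the function $\Psi=\Lambda(t)/r+\sigma_j(2-r)$ satisfies
\begin{equation}
\Psi_t-\Psi_{rr}-\frac{w_j-1}r\Psi_r=(w_j-3)\frac{\Lambda}{r^3}+(w_j-2)\frac{\sigma_j}r\ge0 .
\end{equation}
On the side $r=\Lambda(t)$ we have $A-a_j\le\frac12\le\Psi$. On the sides $r=1$ and $t=t_j-1$ we have $r\ge\sigma_j$, hence $A-a_j\le\sigma_j\le\Psi$. The maximum principle gives
\begin{equation}
\label{neck}
A-a_j(r,t_j)\le\lambda_j/r+2\sigma_j\qquad(\lambda_j\le r\le1).
\end{equation}

Along a subsequence, $\hat U_j=U_j(\lambda_jr,t_j+\lambda_j^2t)$ converges to an entire limit solution $U$, with $a\le A$, $b\le B$ and $a(1,0)=A-\frac12$. By Eq. (\ref{cone}), $w\ge3$ for $r\ge1$ at all times. By Eq. (\ref{neck}), $a(\infty,t)=A$. At fixed $A$, the roots of Eq. (\ref{parabola}) are $B$ and $2A+4-B>B$, so that $b(\infty,t)=B$. Property \ref{ring} applies. Since $A-A'=2W-4\ge4$, the value $a(1,0)$ lies strictly between $A'$ and $A$, and we obtain
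\begin{equation}
\label{bubble}
a=A'+(2W-4)\frac{r^{W-2}}{c+r^{W-2}},\qquad b=B,
\end{equation}
for some $c>0$.

If $\theta_j\to0$ slowly enough, the regular solutions $\hat U_j(\theta_jr,\theta_j^2t)$ converge to $(A',B)$. This plateau has $A'-B=4-W\le0$: the sign is reversed and the modulus is reduced by $4$. The induction hypothesis gives $W=4\ell$ with $\ell$ an integer. Equation (\ref{parabola}) then yields Eq. (\ref{AB}), and the layer (\ref{bubble}) is a rescaling of $Q_\ell$.

The induction hypothesis also provides times $|t_j'|\le2$ at which the inner layers are present. Consider $U_j$ at the times $t_j+\lambda_j^2\theta_j^2t_j'$. It has the required form for $r\le\theta_j\lambda_j$ by induction, for $r/\lambda_j$ in compact subsets of $(0,\infty)$ by Eq. (\ref{bubble}), and at $r=1$ by hypothesis. The limiting values at the two ends of each remaining interval coincide, so monotonicity in $r$ makes the convergence uniform. This proves Property \ref{quant}.

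\medskip
Part (i) of the Theorem follows. By Property \ref{plateau}(a), we may apply Property \ref{quant} to $U(\delta_jr,t_*+\delta_j^2(t-3))$ with $\delta_j\to0$ and $(A,B)=U(0^+,t_*)\ne0$. Since $U(r,t)\to U(r,t_*)$ for every $r>0$, we obtain Eq. (\ref{peak}). Equation (\ref{tower}) follows from Property \ref{quant} for $r\le\delta_j$, and from monotonicity for $r\ge\delta_j$.

We also note that $A+B=4\ell^2$. For two plateaus of types $\ell'$ and $\ell$, this implies
\begin{equation}
\label{order}
A_{\ell'}\le A_\ell\ \text{ and }\ B_{\ell'}\le B_\ell\quad\Longrightarrow\quad\ell'=\ell\ \text{ or }\ |\ell'|<|\ell| .
\end{equation}

\section{The relaxation and the collapse time}
\label{sec_dyn}

\subsection{The persistent peaks}

A peak would absorb any vortices that it attracts, whereas its mass is restricted to a discrete set. It can therefore persist only if it already contains a whole species.

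\begin{property}
\label{persist}
Let $U$ be a limit solution on $(0,1)\times I$ with $U(0^+,t)\ne0$ for all $t\in I$. Then, for some $t_1\in I$ and some $k\ge1$, either $a(\cdot,t_1)\equiv m_k$ or $b(\cdot,t_1)\equiv m_k$.
\end{property}

By Properties \ref{plateau} and \ref{quant}, the peak has a type $\ell(t)\ne0$, which takes finitely many values. The functions $a(0^+,t)$ and $b(0^+,t)$ are infima of continuous functions, hence upper semicontinuous. Choose $t_1$ where $|\ell|$ is minimal. By Eq. (\ref{order}), the peak $(A,B)$ is constant near $t_1$. Suppose that $\ell>0$, the other case being symmetric.

For $t$ near $t_1$ and $r$ below some $r_0$, we have $a\ge A$ and $b\le B+1$, so that $w\ge3$. Since $a_r\ge0$, the function $y=r(a-A)\ge0$ satisfies $y_t\ge y_{rr}$. If $y(\cdot,t_1)$ were not identically zero on $(0,r_0)$, comparison with the Dirichlet heat equation would give $y\ge cr$ near $r=0$, with $c>0$, at slightly later times. This contradicts $a(0^+,t)=A$. Hence $a(\cdot,t_1)=A=m_\ell$ on $(0,r_0)$, and everywhere by Eq. (\ref{smp}).

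\subsection{The relaxation towards the Boltzmann distribution}

Assume that $t_*=\infty$ and that neither $M_+$ nor $M_-$ equals any $m_k$ with $k\ge1$. Let $t_j\to\infty$. Along a subsequence, $U(r,t_j+t)$ converges on $(0,1]\times\mathbb R$ to a limit solution $\tilde U$ with $\tilde U(1,t)=(M_+,M_-)$. By Property \ref{persist}, $\tilde U$ has no peak at some time $t'$. By Property \ref{small}, $F(t_j+t')$ is bounded. Since $F$ decreases, it is bounded below along the trajectory, and $\int^\infty D\,dt<\infty$.

The Cauchy-Schwarz inequality gives $(\int(|a_t|+|b_t|)dr)^2\le MD$. Every such limit $\tilde U$ is therefore independent of time, and so it has no peak at any time. By Property \ref{small}, the densities at the times $t_j$ are bounded. As the sequence was arbitrary, the densities are bounded for all times. By parabolic regularity they are precompact in the uniform norm. Their limits have zero current, so they are Boltzmann states. This proves part (ii).

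\subsection{The divergence of the free energy}
\label{sec_free}

We now show that $F\to-\infty$ in a collapse of type $|\ell|\ge2$. By symmetry we take $\ell\ge2$, so that $W\ge8$. In this section, constants may depend on the solution. Let
\begin{equation}
\tau=t_*-t,\qquad s=-\ln\tau,\qquad\xi=\frac{r^2}{4\tau},
\end{equation}
and extend $a$ and $b$ by constants for $r>1$. With
\begin{equation}
g(\xi)=(1+\xi+\tfrac12\xi^2)e^{-\xi},\qquad h(\xi)=(\xi+\xi^2)e^{-\xi},
\end{equation}
we define a local moment of inertia and two excess masses,
\begin{equation}
v=\int h\,dn,\qquad\eta_+=\int g\,da-A,\qquad\eta_-=\int g\,db-B .
\end{equation}
All three tend to zero as $s\to\infty$, by Property \ref{plateau}(a). Appendix \ref{app_lower} shows that
\begin{equation}
\label{lower}
v\ge c\,e^{-5s/4}
\end{equation}
for large $s$. Terms of size $O(e^{-c/\tau})$ are therefore $o(v^2)$. This covers the boundary terms at the wall, and the contribution of any fixed region $r\ge r_0$ to integrals with a weight $e^{-\xi}$ times a polynomial.

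Suppose that $F$ is bounded below, so that $\int^{t_*}D\,dt<\infty$. Let $G(\xi)$ be a bounded primitive of $(1+\xi)e^{-\xi}$. Since $0\le G'\le1$ and $\xi G'=h$,
\begin{equation}
\frac d{ds}\int G\,da=\int G'\,(\xi+\sqrt{\tau\xi}\,V_+)\,da\ge\frac12\int h\,da-\frac\tau2\int V_+^2\,da .
\end{equation}
We add the same inequality for $b$ and use $\tau\,ds=dt$. This gives
\begin{equation}
\label{vint}
\int^\infty v\,ds<\infty .
\end{equation}
We shall show that Eqs. (\ref{lower}) and (\ref{vint}) are incompatible.

If $f(\xi)$ is a polynomial times $e^{-\xi}$, Eq. (\ref{ab}) gives
\begin{equation}
\label{moment}
\frac d{ds}\int f\,da=\int\big[\xi f''+(1+\xi-\tfrac12w)f'\big]\,da+o(v^2),
\end{equation}
and the same identity for $b$ with $w$ replaced by $-w$. For $f=g$, we have $g'=-\frac12\xi^2e^{-\xi}$, and we find
\begin{equation}
\frac{d\eta_+}{ds}=\frac14\int(w-6)\xi^2e^{-\xi}da+o(v^2),\qquad
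\frac{d\eta_-}{ds}=-\frac14\int(w+6)\xi^2e^{-\xi}db+o(v^2).
\end{equation}
Let $\xi_0$ be the point where $a=A-1$. Then $\xi_0\to0$, and the mass of $da$ on $\xi_0\le\xi\le1$ tends to $1$. Hence $\xi_0\le Cv$. Fix $r_0$ such that $b(r_0,t)\le B+1$ near $t_*$. For $\xi\ge\xi_0$ and $r\le r_0$, we have $w\ge W-2\ge6$. The region $\xi\le\xi_0$ contributes $O(\xi_0^2)$. Thus, for large $s$,
\begin{equation}
\label{eta}
\frac{d\eta_+}{ds}\ge-C_0v^2,\qquad\frac{d\eta_-}{ds}\le C_0v^2 .
\end{equation}

Next we take $f=3g-h$. It satisfies $f'=-g$ and $\xi f''+(1+\xi)f'=-g-h$. Let $\langle\cdot\rangle$ denote the average over the probability measure $-g'(\xi)d\xi$. Equation (\ref{moment}) and an integration by parts give
\begin{equation}
\frac d{ds}\int f\,dn=-\int g\,dn-v+\tfrac14\langle w^2\rangle+o(v^2).
\end{equation}
We have $\langle w\rangle=W+\eta_+-\eta_-$. Using Eq. (\ref{parabola}), the quantity $Y=v-3(\eta_++\eta_-)$ obeys
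\begin{equation}
\label{Y}
\frac{dY}{ds}=v-\Big(\frac W2-1\Big)\eta_++\Big(\frac W2+1\Big)\eta_--\frac14(\eta_+-\eta_-)^2-\frac14{\rm Var}\,w+o(v^2),
\end{equation}
where ${\rm Var}\,w=\langle w^2\rangle-\langle w\rangle^2$.

The variance is $o(v)$. Indeed, for $\xi_1\le\xi_2$, the indicator functions of $\xi\ge\xi_1$ and $\xi\ge\xi_2$ have covariance $(1-g(\xi_1))g(\xi_2)$. Since $|dw|\le dn$,
\begin{equation}
{\rm Var}\,w\le2\int gK\,dn,\qquad K(\xi)=\int_0^\xi(1-g)\,dn .
\end{equation}
For $\xi\le\delta\le1$, we have $K\le M\xi^3$, so that $gK\le C\delta^2h$. For $\xi\ge\delta$ and $r\le r_1$, we have $g\le C_\delta h$ and $K\le n(r_1,t_*)-A-B+o(1)$. The region $r\ge r_1$ is negligible. Taking $\delta$ small, and then $r_1$ small, proves the claim.

We now define
\begin{equation}
\zeta=C_0\int_s^\infty v^2ds',\qquad X=\zeta-\eta_+,\qquad Z=\zeta+\eta_-,\qquad v^*=\sup_{s'\ge s}v(s').
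\end{equation}
By Eq. (\ref{vint}), $\zeta=o(v^*)$. By Eq. (\ref{eta}), $X$ and $Z$ decrease to zero, so they are nonnegative. We have $Y=v+3X-3Z$. Since $W\ge8$, Eq. (\ref{Y}) gives, for large $s$,
\begin{equation}
\label{Y2}
\frac{dY}{ds}\ge\frac12v+2X+\frac92Z-C\zeta\ge\frac12Y-C\zeta .
\end{equation}
As $Y$ is bounded and $\zeta$ decreases, integration from $s$ to $\infty$ yields $Y\le2C\zeta$. Hence $v\le3Z+2C\zeta$. The right hand side is nonincreasing, so it also bounds $v^*$. It follows that $v^*\le4Z$ for large $s$, and that $\zeta=o(Z)$.

The first inequality in Eq. (\ref{Y2}) now gives $dY/ds\ge4Z$. Since $Y\to0$,
\begin{equation}
4\int_s^\infty Z\,ds'\le-Y(s)\le3Z(s).
\end{equation}
This differential inequality implies $\int_s^\infty Z\,ds'\le Ce^{-4s/3}$, and therefore $\int_s^\infty v\,ds'\le Ce^{-4s/3}$. Since $4/3>5/4$, this contradicts Eq. (\ref{lower}). We conclude that $F\to-\infty$, that is, $J\to+\infty$.

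\subsection{The continuity of the collapse time}

Let $U$ collapse at $t_*$ with type $\ell$. Let $U_j$ be solutions whose initial conditions converge to that of $U$, and let $t_{*j}\le\infty$ be their lifetimes. The local theory gives $\liminf t_{*j}\ge t_*$. Suppose that $t_{*j}>t_*+2\delta$ along a subsequence, for some $\delta>0$. A further subsequence converges to a limit solution $\tilde U$ on $(0,1)\times(0,t_*+2\delta)$, which equals $U$ for $t\le t_*$. We claim that, after reducing $\delta$, the solution $\tilde U$ has a peak at every time in $(t_*,t_*+\delta)$.

Let first $|\ell|\ge2$. If there were no peak at some $t_1>t_*$, the free energies of $U_j$ would be bounded at $t_1$, by Property \ref{small}. By Eq. (\ref{H}) they would be bounded below at all earlier times, and so would the free energy of $U$. This contradicts Sec. \ref{sec_free}.

Let now $\ell=1$, so that $(A,B)=(4,0)$; the case $\ell=-1$ is symmetric. Choose $r_0$ with $b(r_0,t_*)<1$. By Eq. (\ref{smp}), $a(r_0,t_*)>4$. Both inequalities hold for $U_j$, with $j$ large, on a fixed time interval around $t_*$. By Property \ref{small}, $b_j\le Cr^2$ for $|t-t_*|\le\delta$ if $\delta$ is small. Let $r_j(t)$ be the radius where $a_j=4$, and let ${\cal I}_j=\int_0^1(4-a_j)_+r\,dr$. Using $ra_t=(ra_r-2a+\frac12a^2)_r-ba_r$, we get
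\begin{equation}
\frac{d{\cal I}_j}{dt}=-r\,\partial_ra_j\big|_{r_j}+\int_0^{r_j}b_j\,da_j\le C\int_0^{r_j}r^2da_j=2C\,{\cal I}_j .
\end{equation}
Since ${\cal I}_j(t_*)\to0$, we obtain $\tilde a\ge4$ for $t_*\le t\le t_*+\delta$. The claim is proved.

By Property \ref{persist}, one component of $\tilde U$ is a positive constant at some time after $t_*$. By Eq. (\ref{smp}), it equals this constant at all earlier times. This is impossible, because $U(0^+,t)=0$ for $t<t_*$. Therefore $t_{*j}\to t_*$.

The bounds (\ref{est}) now give $U_j(r,t_{*j})\to U(r,t_*)$ for each $r>0$. By monotonicity in $r$, the peaks satisfy $\limsup A_j\le A$ and $\limsup B_j\le B$. They take finitely many values, so Eq. (\ref{order}) applies for large $j$. This completes the proof of part (iii).

\section{The critical temperatures}
\label{sec_crit}

\subsection{A local criterion of collapse}

We need a local form of the virial criterion of \cite{ko}, which does not depend on the arrangement of the vortices near the center.

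\begin{property}
\label{crit}
Given $M$ and $\delta>0$, there is $\epsilon\in(0,\frac14)$ with the following property. Suppose that $M_++M_-\le M$, that the initial condition equals a constant $(p,q)$ on $\epsilon L\le r\le L$ for some $L\le1$, and that
\begin{equation}
\label{super}
(p-q)^2\ge4(p+q)+\delta .
\end{equation}
Then the solution collapses, and its peak satisfies $A\le p+\delta$ and $B\le q+\delta$.
\end{property}

Rescale so that $L=1$. On $\frac14\le r\le1$, the coefficients of Eq. (\ref{ab}) are bounded in terms of $M$. Let $\frac12\le r_1\le\frac34$. For large constants $C_1$ and $C_2$, the function $C_1[(r-r_1)^2+C_2t]^2$ is a supersolution of both equations in this strip, and it exceeds $M$ on its two sides. Hence
\begin{equation}
\label{slow}
|a-p|+|b-q|\le Ct^2\qquad(\tfrac12\le r\le\tfrac34).
\end{equation}
In Eq. (\ref{virial}), take $\chi$ decreasing from $1$ to $0$ on $[\frac12,\frac34]$. On this interval, $\Pi\ge\delta/2-Ct^2$ for $t<\min(1,t_*)$. Moreover $n\le p+q+Ct^2$ on the support of $\chi$. Thus
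\begin{equation}
\tfrac12\delta t-Ct^3\le\int[n(r,t)-n(r,0)]\,\chi\,r\,dr\le Ct^2+M\epsilon^2 .
\end{equation}
For small $\epsilon$ this fails at $t=\epsilon$, so $t_*\le\epsilon$. The bounds on $A$ and $B$ follow from Eq. (\ref{slow}).

\subsection{The existence of all the types}

Condition (\ref{iff}) is necessary. Indeed, by Eq. (\ref{smp}), each species keeps a positive density in $0<r<1$ at $t=t_*$, so the peak cannot contain all of it.

For the converse, we may assume by symmetry that $\ell=k\ge1$. Condition (\ref{iff}) reads $M_+>m_k$ and $M_->m_{k-1}$. Put $\mu_i=(1+\delta)m_i$, with $\delta>0$ so small that
\begin{equation}
\mu_k<M_+,\qquad\mu_{k-1}<M_-,\qquad\mu_i+\delta<m_{i+1}\quad(0\le i\le k).
\end{equation}
We have $(\mu_i-\mu_{i-1})^2-4(\mu_i+\mu_{i-1})=16i^2\delta(1+\delta)$. For $i\geq1$, Eq. (\ref{super}) therefore holds whenever one of $p,q$ equals $\mu_i$ and the other is at most $\mu_{i-1}$. Let $\epsilon$ be given by Property \ref{crit} with $M=M_++M_-$.

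We construct a family of initial conditions made of concentric layers, indexed by a point $x$ of the cube $[-2,2]^{k-1}$. Let $\kappa(y)=\min(1,(y)_+)$ and $\theta=\kappa(2-|x|_\infty)$. Starting from $p_0=q_0=0$, define
\begin{equation}
p_i=\max\{p_{i-1},\,\mu_i\kappa(x_i)\},\qquad q_i=\max\{q_{i-1},\,\mu_i\kappa(-x_i)\}\qquad(1\le i\le k-1).
\end{equation}
Write $P_i=(p_i,q_i)$, and add two outer layers by setting
\begin{equation}
P_k=(1-\theta)P_{k-1}+\theta\,(\mu_k,q_{k-1}),\qquad P_{k+1}=(1-\theta)P_{k-1}+\theta\,(M_+,M_-).
\end{equation}
Both components of $P_i$ are nondecreasing in $i$. Let $\Sigma$ be a smooth nondecreasing function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We take
\begin{equation}
U(r,0)=\sum_{i=1}^{k+1}(P_i-P_{i-1})\,\Sigma(r/r_i),\qquad r_i=\tfrac14(\epsilon/2)^{k+1-i}.
\end{equation}
This initial condition depends continuously on $x$, and it equals $P_i$ on $[\epsilon r_{i+1},r_{i+1}]$ for $1\le i\le k$. Every member of the family collapses, with a type $\ell(x)$ restricted as follows.

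(a) If $|x|_\infty\ge1$, there is $i\le k-1$ such that one component of $P_i$ equals $\mu_i$ and the other is at most $\mu_{i-1}$. Property \ref{crit} gives a collapse with $A,B<m_{i+1}$. Hence $|\ell(x)|\le k-1$.

(b) If $|x|_\infty\le1$, then $\theta=1$, and the total masses are the prescribed ones. Property \ref{crit}, applied to $P_k$, gives a collapse with $A<m_{k+1}$ and $B<m_k$. Hence $\ell(x)=k$ or $|\ell(x)|\le k-1$.

(c) If $|x|_\infty=2$, then $\theta=0$, and replacing $x$ by $-x$ exchanges the two species. Hence $\ell(-x)=-\ell(x)$.

For $k=1$ the cube is a point, with $|x|_\infty=0$, and (b) gives $\ell=1$. Let $k\ge2$, and suppose that the type $k$ never occurs. Let $d_i(x)$ be the minimum of $1$ and of the distance from $x$ to the set $\{\ell=i\}$, with $d_i=1$ if this set is empty. Define a continuous map $\Phi$ from the cube to $\mathbb R^{k-1}$ by
\begin{equation}
\Phi_i(x)=d_{-i}(x)-d_i(x)\qquad(1\le i\le k-1).
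\end{equation}
If $\ell(x)=\pm i$, part (iii) excludes the type $\mp i$ near $x$, so that $\pm\Phi_i(x)>0$. Thus $\Phi$ has no zero.

On the boundary of the cube, (c) shows that $\Phi_i(x)$ and $\Phi_i(-x)$ have opposite signs for $i=|\ell(x)|$. The homotopy $\Phi(x)-\sigma\Phi(-x)$, $0\le\sigma\le1$, therefore does not vanish on the boundary, and it joins $\Phi$ to an odd map. Borsuk's theorem \cite{deimling} states that a continuous odd map of a centered cube of $\mathbb R^d$ into $\mathbb R^d$, with no zero on the boundary, has odd Brouwer degree. Hence $\Phi$ has nonzero degree and must vanish somewhere, which is a contradiction.

Some $x$ therefore has $\ell(x)=k$. By (a) it satisfies $|x|_\infty<1$, and by (b) it has the prescribed masses. This proves part (iv).

\section{Conclusion}

We have determined all the Dirac peaks that the axisymmetric mean field dynamics of Brownian vortices can form in finite time. A peak of type $\ell$ contains $\ell^2N_c$ vortices, and its circulation $8\pi\ell/(|\beta|\gamma)$ is quantized. For the neutral gas, $N_\pm=N/2$, the types $\pm k$ are accessible if and only if
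\begin{equation}
\beta<\beta_k\equiv-\frac{8\pi k(k+1)}{N\gamma^2}=\frac{k(k+1)}2\,\beta_c^- .
\end{equation}
The resulting phase diagram is given in Table \ref{tab}. The values $\beta_k$ are also the only temperatures at which a global axisymmetric solution of the neutral gas could be unbounded. Below $3\beta_c^-$, a peak can contain both species, so the mutual repulsion of opposite vortices does not always separate them.

\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c||}
\hline\hline
Range & New peaks, in units of $N_c$ & Structure\\
\hline\hline
$\beta_c^-\le\beta<0$ & none & no collapse in finite time\\
$\beta<\beta_c^-$ & $(1,0)$, $(0,1)$ & core\\
$\beta<3\beta_c^-$ & $(3,1)$, $(1,3)$ & core and one ring\\
$\beta<6\beta_c^-$ & $(6,3)$, $(3,6)$ & core and two rings\\
$\beta<\beta_k$ & $\big(\frac{k(k\pm1)}2,\frac{k(k\mp1)}2\big)$ & core and $k-1$ rings\\
\hline\hline
\end{tabular}
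\caption{Axisymmetric collapses of the neutral gas. Each pair gives the numbers of positive and negative vortices in the peak.}
\label{tab}
\end{table}

Several questions remain open. By part (iii), the types $\pm1$ are stable under axisymmetric perturbations. Our construction suggests that the type $\pm k$ has codimension $k-1$, but we have not proved this. The convergence (\ref{peak}) holds as $t\to t_*$, whereas the decomposition (\ref{tower}) is established only along a sequence of times, and we have not determined the rates at which the layers contract. Finally, our results concern the mean field equations with axial symmetry and equal strengths $|\gamma_\pm|$. They do not cover the singular dipole described in \cite{chavanis}, for which the advective term is active.

\appendix

\section{The regularity at small mass}
\label{app_small}

We prove Property \ref{small}. Since $w\le a$ and $a_r\ge0$, we have $a_t\le a_{rr}+(a-1)a_r/r$. Put $\sigma=t-t_1+r_0^2$ and $\bar a=2r^2/(r^2+\sigma)$. In the region $r^2\le\sigma\le r_0^2$,
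\begin{equation}
\bar a_t-\bar a_{rr}-\frac{\bar a-1}r\,\bar a_r=\frac{2r^2(3\sigma-r^2)}{(r^2+\sigma)^3}\ge0 .
\end{equation}
We have $\bar a=a=0$ at $r=0$, and $\bar a=1\ge a$ at $r^2=\sigma$. For small $\sigma>0$, we also have $\bar a\ge r^2/\sigma\ge a$, because the density is bounded. From such a time on, $\bar a_r/r$ is bounded, and the maximum principle applied to $a-\bar a$ gives $a\le\bar a$. At $t=t_1$ this is the first assertion.

Under the second hypothesis, we obtain $a,b\le2r^2/r_0^2$ on $[0,r_0]\times[t_1-r_0^2,t_1]$. We regard Eq. (\ref{ab}) as two linear equations and apply the interior gradient estimate on $[r/2,3r/2]\times[t_1-r^2,t_1]$. This gives $ra_r,\,rb_r\le Cr^2/r_0^2$, which is the bound on the densities.

\section{The lower bound on the moment of inertia}
\label{app_lower}

We prove Eq. (\ref{lower}) for $W\ge8$. The density $\rho=\rho_+$ satisfies
\begin{equation}
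\rho_t={\cal A}\rho\equiv\rho_{rr}+\frac{1+w}r\rho_r+\frac{w_r}r\rho .
\end{equation}
By Property \ref{plateau}(a), there is a small $r_0$ such that $w\ge7$ and $|rw_r|\le1$ in the region $\sqrt\tau\le r\le r_0$. Since ${\cal A}r^\alpha=(\alpha^2+\alpha w+rw_r)r^{\alpha-2}$, we have ${\cal A}r^{1/2}\ge r^{-3/2}$ and ${\cal A}r^{-3/2}\le0$ there. The function $r^{1/2}-\tau r^{-3/2}$ is therefore a subsolution. It vanishes at $r=\sqrt\tau$. At $r=r_0$, the density is bounded below up to $t=t_*$, by Eq. (\ref{smp}). The comparison principle gives
\begin{equation}
\rho_+\ge c\,r^{1/2}\Big(1-\frac{\tau}{r^2}\Big)\qquad(\sqrt\tau\le r\le r_0).
\end{equation}
The mass of $da$ on $2\sqrt\tau\le r\le4\sqrt\tau$, that is on $1\le\xi\le4$, is thus at least $c\,\tau^{5/4}$. Equation (\ref{lower}) follows.

\begin{thebibliography}{99}
\bibitem{onsager} L. Onsager, Nuovo Cimento Suppl. {\bf 6}, 279 (1949).
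\bibitem{jm} G. Joyce, D. Montgomery, J. Plasma Phys. {\bf 10}, 107 (1973).
\bibitem{clmp} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, Commun. Math. Phys. {\bf 143}, 501 (1992).
\bibitem{kiessling} M. Kiessling, Commun. Pure Appl. Math. {\bf 46}, 27 (1993).
\bibitem{chavanis} P.-H. Chavanis, {\it Two-dimensional Brownian vortices}, arXiv:0802.0842 (2008).
\bibitem{hv} M.A. Herrero, J.J.L. Vel\'azquez, Math. Ann. {\bf 306}, 583 (1996).
\bibitem{rs} P. Rapha\"el, R. Schweyer, Math. Ann. {\bf 359}, 267 (2014).
\bibitem{cgmn} C. Collot, T.-E. Ghoul, N. Masmoudi, V.T. Nguyen, Commun. Pure Appl. Math. {\bf 75}, 1419 (2022).
\bibitem{mizoguchi} N. Mizoguchi, Commun. Pure Appl. Math. {\bf 75}, 1870 (2022).
\bibitem{ko} M. Kurokiba, T. Ogawa, Differential Integral Equations {\bf 16}, 427 (2003).
\bibitem{kno} M. Kurokiba, T. Nagai, T. Ogawa, Commun. Pure Appl. Anal. {\bf 5}, 97 (2006).
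\bibitem{ce} C. Conca, E. Espejo, Appl. Math. Lett. {\bf 25}, 352 (2012).
\bibitem{eks} E. Espejo, M. Kurokiba, T. Suzuki, {\it Blowup threshold and collapse mass separation for a drift-diffusion system in space-dimension two}, Commun. Pure Appl. Anal. {\bf 12}, 2627 (2013).
\bibitem{suzukirims} T. Suzuki, {\it Drift-diffusion model and 2D Brownian point vortices}, RIMS K\^oky\^uroku {\bf 1798} (2012).
\bibitem{os} H. Ohtsuka, T. Suzuki, Adv. Differential Equations {\bf 11}, 281 (2006).
\bibitem{jwyz} J. Jost, G. Wang, D. Ye, C. Zhou, Calc. Var. Partial Differential Equations {\bf 31}, 263 (2008).
\bibitem{jwy} A. Jevnikar, J. Wei, W. Yang, {\it Classification of blow-up limits for the sinh-Gordon equation}, arXiv:1602.02437.
\bibitem{gp} M. Grossi, A. Pistoia, {\it Multiple blow-up phenomena for the sinh-Poisson equation}, Arch. Ration. Mech. Anal. {\bf 209}, 287 (2013).
\bibitem{hout} R. van der Hout, J. Differential Equations {\bf 192}, 188 (2003).
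\bibitem{kim} T. Kim, {\it No bubble trees for the 1-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in low dimensions}, arXiv:2608.22447.
\bibitem{jk} J. Jendrej, J. Krieger, {\it Concentric bubbles concentrating in finite time for the energy critical wave maps equation}, preprint (2025).
\bibitem{kp} J. Krieger, J.M. Palacios, {\it Long finite time bubble trees for two co-rotational wave maps}, arXiv:2602.22825.
\bibitem{suzukibook} T. Suzuki, {\it Free Energy and Self-Interacting Particles} (Birkh\"auser, 2005).
\bibitem{bc} P. Baras, L. Cohen, J. Funct. Anal. {\bf 71}, 142 (1987).
\bibitem{ww} J. Wei, T. Weth, Arch. Ration. Mech. Anal. {\bf 190}, 83 (2008).
\bibitem{lieberman} G.M. Lieberman, {\it Second Order Parabolic Differential Equations} (World Scientific, 1996).
\bibitem{deimling} K. Deimling, {\it Nonlinear Functional Analysis} (Springer, 1985).
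\end{thebibliography}

\end{document}
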